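\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\dif}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Stationary solutions and shocks in stochastic systems of conservation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that systems of viscous conservation laws on the line, driven by a nondegenerate conservative Gaussian noise, have no standing shocks with bounded moments. More precisely, every time-stationary solution with uniformly bounded moments is invariant in law under spatial translations. The number of components is arbitrary, the flux is any function with polynomially bounded derivative, and we assume neither a comparison principle nor an explicit invariant measure. The result follows from a quantitative estimate: at time $T$, the local statistics of a solution with bounded moments vary in space at rate $O(1/\sqrt{\log T})$. To prove this, we deform the solution as in the Mermin--Wagner argument and absorb the error into an adapted shift of the noise. As an application, we classify the stationary solutions with bounded moments of the Funaki--Quastel regularization of the coupled KPZ equation on the line: under the trilinear condition, they are exactly the mixtures of mollified white noises with constant mean. For scalar equations with possibly nonconvex flux, we show that there is at most one such solution for each mean.
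\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
This paper concerns the long-time behavior of the system
\begin{equation}\label{eq:main}
\dif u=\bigl[A\partial_x^2u+\partial_x\bigl(K*f(u)\bigr)\bigr]\dif t+\partial_x\,q*\dif W,\qquad x\in\R,\quad u(t,x)\in\R^n,
\end{equation}
where $\dif W$ is a space-time white noise. For $K=\delta_0$, this is a system of viscous conservation laws with a random flux. A primitive of $u$ solves a system of KPZ type. Without noise, \eqref{eq:main} typically has standing shocks, which are steady solutions joining two different constants. We ask whether such a structure can keep its position in a statistically stationary state. We obtain three results.
\begin{enumerate}
\item Solutions with bounded moments become translation-invariant in law (Theorem~\ref{thm:MW} and Corollary~\ref{cor:stat}).
\item A classification of stationary solutions of the regularized coupled KPZ equation (Theorem~\ref{thm:FQ}).
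\item Uniqueness of stationary solutions with a given mean for scalar equations (Theorem~\ref{thm:scalar}).
\end{enumerate}
We begin with the history of the question.

\subsection{Background on stationary solutions and shocks}
For the randomly forced Burgers equation on the line, there is one ergodic space-time stationary solution for each value of the mean. This has been proved for several types of forcing \cite{BCK,BL,DGR,Li}, and partly extended to other scalar fluxes in \cite{DDGLR}. To find all time-stationary solutions, one must also decide whether there are any that are not homogeneous in space. The natural candidates are shocks between two homogeneous states with the same mean flux, since the Rankine--Hugoniot velocity of such a shock is zero.

For exclusion processes, the corresponding problem was solved by Liggett \cite{Lig} and by Bramson, Liggett, and Mountford \cite{BLM}; see \cite{FF} for the fluctuations of the shock. For the KPZ equation, it was conjectured that Brownian motions with drift give all the invariant measures \cite[Remark~1.1]{FQ}. Janjigian, Rassoul-Agha, and Sepp\"al\"ainen \cite{JRS} reduced this conjecture to the absence of standing shocks. Dunlap and Sorensen \cite{DS} then completed the proof by showing that the position of the shock is not tight. For the Burgers equation with spatially correlated noise, Dunlap and Ryzhik \cite{DR} constructed shocks that are stationary in their own frame, and left open the problem of estimating the motion of that frame.

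These results rely on a comparison principle, and the results on shocks for stochastic PDEs also use the Cole--Hopf transform. Neither tool is available for general systems, such as the coupled KPZ equations of nonlinear fluctuating hydrodynamics \cite{Spo}. On the circle, where there is no room for a shock between two distinct states at infinity, uniqueness of the invariant measure for these equations was proved under the trilinear condition in \cite{HM}. On the line, we are not aware of an earlier result that excludes standing shocks for a system without a comparison principle.

\subsection{Setting and notation}
We make the following assumptions throughout. The eigenvalues of the real $n\times n$ matrix $A$ have positive real part. The flux $f\in C^1(\R^n;\R^n)$ satisfies
\[
|\nabla f(u)|\le C(1+|u|)^\ell
\]
for some $\ell\ge0$. The kernel $K$ is a compactly supported finite matrix-valued measure, $q\in C_c^2(\R;\R^{n\times n})$, and $W$ is a cylindrical Wiener process on $L^2(\R;\R^n)$. We write $B(u)=K*f(u)$. Finally, the noise is nondegenerate in at least one of the following senses, where $\hat q$ is the Fourier transform of $q$.
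\begin{enumerate}
\item[(N1)] The matrix $\hat q(k)$ is invertible for all $k$, and $|\hat q(k)^{-1}|\le C(1+|k|)^m$ for some $m$.
\item[(N2)] The matrix $\hat q(k)$ is invertible for all $k$, and $f$ is globally Lipschitz.
\item[(N3)] The matrix $\hat q(0)$ is invertible, and $K=q*K'$ for a compactly supported finite measure $K'$.
\end{enumerate}
The function $(1-|x|)_+^2$ has Fourier transform $4(k-\sin k)/k^3$. Its convolution powers therefore give kernels of arbitrarily high finite smoothness that satisfy (N1).

\begin{definition}\label{def:sol}
Let $W$ be a cylindrical Wiener process with respect to a complete filtration $(\mathcal F_t)$. A \emph{solution} of \eqref{eq:main} on a time interval $I$ is a progressively measurable field $u$ such that, for all $\psi\in C_c^\infty(\R;\R^n)$ and $s<t$ in $I$, almost surely
\begin{equation}\label{eq:weak}
\la u(t)-u(s),\psi\ra=\int_s^t\bigl(\la Au(r),\psi''\ra-\la B(u(r)),\psi'\ra\bigr)\dif r-\la q*(W_t-W_s),\psi'\ra.
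\end{equation}
It is \emph{tempered} if
\begin{equation}\label{eq:tempered}
\sup_{t\in I,\,x\in\R}\E|u(t,x)|^p<\infty\qquad\text{for all }p<\infty.
\end{equation}
It is \emph{stationary} if $I=\R$ and the law of $(u(t+\cdot),W_{t+\cdot}-W_t)$ does not depend on $t$.
\end{definition}
Stationarity thus refers to time only. Some restriction on growth is needed for our results. Indeed, if $n=1$ and $f=0$, then adding the function $x$ to a stationary solution gives another one. Some nondegeneracy is needed as well, as the deterministic standing shocks show.

\subsection{Asymptotic translation invariance}
Our first theorem does not assume stationarity. Let $\tau_xu=u(x+\cdot)$.

\begin{theorem}\label{thm:MW}
Let $u$ be a tempered solution of \eqref{eq:main} on $[0,\infty)$. There are constants $C,T_0<\infty$, depending only on the coefficients and on the bounds in \eqref{eq:tempered}, with the following property. Let $T\ge T_0$ and $R\le\sqrt T$, and let $G\colon L^2([-R,R];\R^n)\to[-1,1]$ be $1$-Lipschitz. Then, for all $x,a\in\R$,
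\begin{equation}\label{eq:MW}
\bigl|\E G(\tau_{x+a}u(T))-\E G(\tau_xu(T))\bigr|\le\frac{C|a|}{\sqrt{\log T}}.
\end{equation}
\end{theorem}

In particular, two regions with distinguishable local statistics must be separated by a distance of order at least $\sqrt{\log T}$. The bound is uniform in $x$, so it also applies to shocks in a moving frame. The rate is not sharp in familiar examples: shocks of the KPZ equation fluctuate on the scale $T^{1/2}$ or $T^{1/3}$ for the initial data studied in \cite{DS}.

\begin{corollary}\label{cor:stat}
Let $u$ be a tempered stationary solution of \eqref{eq:main}. Then the law of $(u,W)$ is invariant under spatial translations. Moreover, there is a random vector $\theta$ such that, for each $t$, almost surely
\begin{equation}\label{eq:mean}
\lim_{L\to\infty}\frac1L\int_{-L}^0u(t,x)\,\dif x=\lim_{L\to\infty}\frac1L\int_0^Lu(t,x)\,\dif x=\theta.
\end{equation}
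\end{corollary}
We call $\theta$ the \emph{mean} of $u$. The corollary excludes standing shocks, and also localized structures and periodic patterns with a fixed position.

Both statements are proved in Section~\ref{sec:MW}. We regard the solution as a random field on two-dimensional space-time and apply a translation whose size varies logarithmically from $0$ to $a$. This is the deformation used in equilibrium to rule out the breaking of continuous symmetries \cite{MW,DoS,FP}. A related path-space entropy argument was used for time translations of one-dimensional particle systems in \cite{Mou,RV}.

The difficulty here is that the deformed solution is in general singular with respect to the original one. The deformation changes the covariance of the noise, and the error in the flux is too rough to be a Cameron--Martin shift. We therefore cancel only the low-frequency part of the error and let viscosity damp the remainder, as in the method of asymptotic coupling \cite{EMS,KS,Hai}. On the line, $\nabla f(u)$ is unbounded, and so no single frequency cutoff suffices. The main step, Proposition~\ref{prop:control}, splits $f$ according to the size of its argument and assigns a separate cutoff to each piece. This turns the equation for the correction into a contraction, uniformly in time.

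We note two limitations. First, \eqref{eq:tempered} is a hypothesis, and we do not prove a priori bounds or existence for a general system. Second, a superlinear flux with $K=\delta_0$ and $q\in C^\infty$ satisfies none of (N1)--(N3).

\subsection{Classification for the regularized coupled KPZ equation}
Let $q\in C_c^2(\R;\R)$ be even with $\int q=1$, and let $F\in C^2(\R^n;\R)$ have a polynomially bounded Hessian. Consider
\begin{equation}\label{eq:FQ}
\dif u=\bigl[\partial_x^2u+\partial_x\,q*q*\nabla F(u)\bigr]\dif t+\sqrt2\,\partial_x\,q*\dif W.
\end{equation}
This equation satisfies (N3) for every such $q$. For cubic $F$ and up to normalization, it is the gradient of the regularized KPZ equation introduced by Funaki and Quastel \cite{FQ} for $n=1$ and studied for $n\ge2$ in \cite{FH}. The trilinear condition is the requirement that the quadratic flux be a gradient.

\begin{theorem}\label{thm:FQ}
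A probability measure is the one-time law of a tempered stationary solution of \eqref{eq:FQ} if and only if it is the law of
\[
\theta+q*\xi,
\]
where $\xi$ is an $\R^n$-valued white noise on $\R$ and $\theta$ is an independent random vector with all moments finite.
\end{theorem}

The invariance of these Gaussian measures is the reason for which the regularization was introduced in \cite{FQ}. The new statement is that there are no others. When $F$ is a homogeneous cubic, the states with means $\theta$ and $-\theta$ have the same mean flux, so the Rankine--Hugoniot condition alone does not exclude standing shocks. The theorem concerns a fixed mollifier $q$, and we do not treat the singular limit $q\to\delta_0$.

Theorem~\ref{thm:FQ} is proved in Section~\ref{sec:FQ} by an entropy argument in the tradition of \cite{Hol,HS,Fri}. For irreversible dynamics, such an argument shows only that the entropy production per unit length vanishes, which is compatible with a shock that produces entropy at a finite total rate. Corollary~\ref{cor:stat} is what turns this averaged statement into a local one. We do not need to assume that the stationary law has finite entropy.

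\subsection{Scalar conservation laws}
For one component, we obtain a uniqueness theorem without explicit invariant measures and without convexity of the flux.

\begin{theorem}\label{thm:scalar}
Let $n=1$ and $K=\delta_0$, and assume \textup{(N1)} or \textup{(N2)}. For each $\theta\in\R$ there is, in law, at most one tempered stationary solution whose mean is almost surely $\theta$. Every tempered stationary solution is a mixture of these.
\end{theorem}

Given Corollary~\ref{cor:stat}, this follows from the ordering argument that was used for spatially homogeneous solutions in \cite{DGR,DDGLR}. We give the short proof in Section~\ref{sec:scalar}.

\subsection{Organization of the paper}
In Section~\ref{sec:prelim}, we prove regularity and uniqueness for tempered solutions. Theorem~\ref{thm:MW} and Corollary~\ref{cor:stat} are proved in Section~\ref{sec:MW}, Theorem~\ref{thm:FQ} in Section~\ref{sec:FQ}, and Theorem~\ref{thm:scalar} in Section~\ref{sec:scalar}. Appendix~\ref{app} states two standard inputs from stochastic analysis.

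\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}
We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, $\|\cdot\|_{L^p}$ for norms in the space variable, and $*$ for convolution in space. Constants may depend on the coefficients, on $p$, and on the bounds in \eqref{eq:tempered}. Let $P_t$ be the matrix kernel with Fourier transform $e^{-tk^2A}$. It satisfies the usual bounds
\begin{equation}\label{eq:heat}
|\partial_x^jP_t(x)|\le C_jt^{-(j+1)/2}e^{-cx^2/t}.
\end{equation}
For a tempered solution, \eqref{eq:weak} extends to time-dependent Schwartz test functions. This gives the mild form
\begin{equation}\label{eq:mild}
u(t)=P_{t-s}*u(s)+\int_s^t\partial_xP_{t-r}*B(u(r))\,\dif r+\int_s^tP_{t-r}*q'*\dif W_r,
\end{equation}
and we use the version of $u$ defined by the right side.

We fix a real, even Schwartz function $\eta$ such that $\hat\eta\ge0$, $\hat\eta=1$ near $0$, and $\hat\eta$ has compact support in the set where $\hat q$ is invertible. We put $\eta_\delta=\delta^{-1}\eta(\cdot/\delta)$.

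\subsection{Regularity and uniqueness}

\begin{lemma}\label{lem:reg}
If $u$ is a tempered solution on $[0,\infty)$, then $u(t)$ is weakly differentiable for $t\ge1$, and $\sup_{t\ge1,\,x\in\R}\|\partial_xu(t,x)\|_p<\infty$ for all $p<\infty$.
\end{lemma}
\begin{proof}
We use \eqref{eq:mild} with $s=t-1/2$. The derivative of the first term has bounded moments by \eqref{eq:heat}. The derivative of the third term is Gaussian, with variance at most $C\int_0^{1/2}\|P_r*q''\|_{L^2}^2\dif r$. The increment of the second term between $x$ and $x+y$ has $L^p(\Omega)$ norm at most
\[
C\int_0^{1/2}\min\{r^{-1/2},|y|r^{-1}\}\,\dif r\le C|y|^{1/2}.
\]
Thus $\|u(t,x+y)-u(t,x)\|_p\le C|y|^{1/2}$ for $t\ge1/2$. By H\"older's inequality, $B(u)$ satisfies the same bound. Since $\int\partial_x^2P_r=0$, for $t\ge1$ and $r\le1/2$ we obtain
\[
\|\partial_x^2P_r*B(u(t-r))(x)\|_p\le C\int|\partial_x^2P_r(y)|\,|y|^{1/2}\dif y\le Cr^{-3/4}.
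\]
This is integrable in $r$, and so it bounds the derivative of the second term.
\end{proof}

Fix $s<T$, and let $\mathcal X$ be the separable Fr\'echet space of functions on $[s,T]\times\R$ such that $\iint(1+x^2)^{-1}|u|^p\,\dif x\,\dif t<\infty$ for all $p<\infty$. A field satisfying \eqref{eq:tempered} belongs to $\mathcal X$ almost surely. The next lemma is deterministic. Its proof trades the growth of the coefficients against a varying exponential weight, in the spirit of \cite{HL}.

\begin{lemma}\label{lem:unique}
Let $u_1,u_2\in\mathcal X$. Suppose that $z=u_1-u_2$ is a weak solution of $\partial_tz=A\partial_x^2z+\partial_x(B(u_1)-B(u_2))$ with $z(s)=0$. Then $z=0$.
\end{lemma}
\begin{proof}
All terms are tempered distributions, so for almost every $t$,
\[
z(t)=\int_s^t\partial_xP_{t-r}*(B(u_1)-B(u_2))(r)\,\dif r.
\]
We have $|f(u_1)-f(u_2)|\le\Lambda|z|$ with $\Lambda=C(1+|u_1|+|u_2|)^\ell$. The function $\lambda(r)=(\int(1+x^2)^{-1}\Lambda(r,x)^{10}\dif x)^{1/10}$ belongs to $L^{10}([s,T])$, and for $0<\gamma\le1$,
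\[
\|e^{-\gamma|x|}\Lambda(r)\|_{L^{10}}\le C\gamma^{-1/5}\lambda(r).
\]
By \eqref{eq:heat}, $\|e^{2|x|}\partial_xP_r\|_{L^{10/9}}\le Cr^{-11/20}$ for $r\le T-s$. For $1\le b<b+\gamma\le2$, the inequalities of Young and H\"older therefore give
\[
\|e^{-(b+\gamma)|x|}z(t)\|_{L^2}\le C\gamma^{-1/5}\int_s^t(t-r)^{-11/20}\lambda(r)\|e^{-b|x|}z(r)\|_{L^2}\,\dif r.
\]
Set $N_b(t)=\|e^{-b|x|}z(t)\|_{L^2}^{10/9}$, and note that $N_1$ is integrable. By H\"older's inequality in time,
\[
N_{b+\gamma}(t)\le C\gamma^{-2/9}\int_s^t(t-r)^{-11/18}N_b(r)\,\dif r,
\]
where $C$ now depends on $u_1$, $u_2$, and $T-s$. Iterating this $j\ge3$ times with $\gamma=1/j$, we find
\[
N_2(t)\le\frac{(Cj^{2/9})^j}{\Gamma(7j/18)}\int_s^TN_1(r)\,\dif r.
\]
The right side tends to $0$ as $j\to\infty$ because $2/9<7/18$.
\end{proof}

\begin{corollary}\label{cor:map}
There is a Borel map that recovers $u|_{[s,T]}$ and $u(T)$ almost surely from $u(s)$ and $(W_t-W_s)_{s\le t\le T}$, for every field $u$ satisfying \eqref{eq:weak} and \eqref{eq:tempered} on $[s,T]$. The same map applies if $W$ is replaced by $W+\int_s^\cdot g\,\dif t$, where $g\in L^2([s,T]\times\R)$ almost surely.
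\end{corollary}
\begin{proof}
Fix a countable dense family of test functions $\psi_i$. Regard $u(s)$ as an element of $L^2((1+x^2)^{-1}\dif x)$, and encode the noise by the continuous paths $\la q*(W_t-W_s),\psi_i'\ra$. Consider the triples consisting of an initial condition, a sequence of continuous paths, and a function $u\in\mathcal X$ that satisfy \eqref{eq:weak} for all $i$ and almost every $t$. They form a Borel subset of a Polish space. By Lemma~\ref{lem:unique}, the projection of this set onto the first two coordinates is injective. Its inverse is Borel by the Lusin--Souslin theorem. Finally, \eqref{eq:weak} at $t=T$ determines $u(T)$.
\end{proof}

\section{Asymptotic translation invariance}\label{sec:MW}
In this section, $u$ is a tempered solution on $[0,\infty)$, $0<|a|\le1$, and $T$ is large. We work on the time interval $[1,T]$. No constant depends on $a$ or $T$.

\subsection{Deforming the solution}
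Let $\varrho(t,x)=(x^2+(T-t)^2)^{1/2}$. Choose a smooth function $\chi$ that equals $1$ on $(-\infty,1/2]$ and $0$ on $[3/4,\infty)$, and define
\[
\varphi(t,x)=a\,\chi\Bigl(\frac{\log\varrho(t,x)}{\log T}\Bigr),\qquad\Phi_t(x)=x+\varphi(t,x).
\]
For large $T$, we have $\Phi_1(x)=x$ for all $x$, and $\Phi_T(x)=x+a$ for $|x|\le\sqrt T$. We measure errors with the weight
\[
\eps(t,x)=\frac{|a|}{\log T}\cdot\frac{1}{(\sqrt T+\varrho)(1+\varrho/T)}.
\]
The derivatives of $\varphi$ are supported in $\{T^{1/2}\le\varrho\le T^{3/4}\}$, and direct computation gives
\begin{gather}
|\partial_t\varphi|+|\partial_x\varphi|+|\partial_x^2\varphi|\le C\eps,\qquad
\eps(s,y)\le(1+|t-s|+|x-y|)^2\eps(t,x),\label{eq:eps1}\\
\int_1^T\!\!\int_\R\eps(t,x)^2\,\dif x\,\dif t\le\frac{Ca^2}{\log T}.\label{eq:eps2}
\end{gather}
We take $T$ so large that $\eps\le1$ and $|\partial_x\varphi|\le1/2$. Then each $\Phi_t$ is a diffeomorphism. For a random field $X$, put
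\[
\|X\|_{p,\eps}=\sup_{1\le t\le T,\ x\in\R}\frac{\|X(t,x)\|_p}{\eps(t,x)}.
\]

We pull back $u$ as a density, so that the errors remain in divergence form:
\[
v(t,x)=\Phi_t'(x)\,u(t,\Phi_t(x)).
\]
We pull back the noise by the unitary operators $U_t\psi=(\psi/\sqrt{\Phi_t'})\circ\Phi_t^{-1}$, setting $\la\widetilde W_t,\psi\ra=\int_1^t\la\dif W_s,U_s\psi\ra$. By L\'evy's characterization, $\widetilde W$ is a cylindrical Wiener process for $(\mathcal F_t)$.

\begin{lemma}\label{lem:deform}
The field $v$ has uniformly bounded moments, $v(1)=u(1)$, and, in the weak sense,
\begin{equation}\label{eq:v}
\dif v=\partial_x\Bigl[\bigl(A\partial_xv+B(v)+\mathcal E\bigr)\dif t+q*\dif\widetilde W+\dif M\Bigr].
\end{equation}
Here $\mathcal E$ is progressively measurable with $\|\mathcal E\|_{p,\eps}\le C_p$ for all $p$, and $\dif M(t,x)=\int\sigma(t,x,y)\,\widetilde W(\dif t,\dif y)$ for a deterministic kernel satisfying
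\begin{equation}\label{eq:sigma}
\|\sigma(t,x,\cdot)\|_{L^2}+\|\partial_x\sigma(t,x,\cdot)\|_{L^2}\le C\eps(t,x).
\end{equation}
\end{lemma}
\begin{proof}
We have $\la v(t),\psi\ra=\la u(t),\psi\circ\Phi_t^{-1}\ra$. Using \eqref{eq:weak} with this time-dependent test function and changing variables, we obtain
\[
\dif v=\partial_x\Bigl[\bigl(\partial_t\varphi\;u\circ\Phi+(A\partial_xu+B(u))\circ\Phi\bigr)\dif t+(q*\dif W)\circ\Phi\Bigr].
\]
This is \eqref{eq:v} with
\begin{align*}
\mathcal E&=\partial_t\varphi\;u\circ\Phi+A\bigl[(\partial_xu)\circ\Phi-\partial_xv\bigr]+\bigl[B(u)\circ\Phi-B(v)\bigr],\\
\sigma(t,x,y)&=\sqrt{\Phi_t'(y)}\,q(\Phi_t(x)-\Phi_t(y))-q(x-y).
\end{align*}
The kernel $\sigma$ vanishes unless $|x-y|\le C$, so \eqref{eq:sigma} follows from \eqref{eq:eps1} and $q\in C_c^2$.

The first term of $\mathcal E$ is bounded by \eqref{eq:eps1}. For the second, we use Lemma~\ref{lem:reg} and the identity
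\[
(\partial_xu)\circ\Phi-\partial_xv=(1-\Phi'^2)\,(\partial_xu)\circ\Phi-\partial_x^2\varphi\;u\circ\Phi.
\]
The third term equals
\[
\int K(\dif y)\bigl[f(u(t,\Phi_t(x)-y))-f(v(t,x-y))\bigr].
\]
For $y$ in the support of $K$, Lemma~\ref{lem:reg} and \eqref{eq:eps1} give
\[
\|u(t,\Phi_t(x)-y)-v(t,x-y)\|_p\le C|\varphi(t,x)-\varphi(t,x-y)|+C|\partial_x\varphi(t,x-y)|\le C\eps(t,x).
\]
The bound on the third term now follows from H\"older's inequality and the growth bound on $\nabla f$.
\end{proof}

\subsection{Correcting the deformation}
We now show that a small correction of $v$ solves the original equation with a shifted noise.

\begin{proposition}\label{prop:control}
There are progressively measurable fields $z$ and $g$ such that $z(1)=0$,
\[
\|z\|_{p,\eps}\le C_p\quad\text{for all }p,\qquad\E\int_1^T\|g(t)\|_{L^2}^2\,\dif t\le\frac{Ca^2}{\log T},
\]
and $w=v+z$ satisfies \eqref{eq:weak} on $[1,T]$ with $W$ replaced by $\widetilde W+\int_1^\cdot g\,\dif t$.
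\end{proposition}
\begin{proof}
We look for $z$ in the form $z=\partial_xD$. By \eqref{eq:v}, it suffices to arrange that $D(1)=0$ and
\begin{equation}\label{eq:goal}
\dif D=\bigl[A\partial_x^2D+B(v+z)-B(v)+q*g-\mathcal E\bigr]\dif t-\dif M.
\end{equation}

\medskip\noindent\textbf{Step 1: a damped semigroup.}
Let $S_t$ be the kernel with Fourier transform $\exp(-tk^2A-t\hat\eta(k))$, and write $[h]=\int(1+|x|)^2|h(x)|\,\dif x$. We claim that
\begin{equation}\label{eq:S}
[\partial_x^iS_t]\le Ct^{-i/2}e^{-ct},\qquad i=0,1,2.
\end{equation}
For $t\le1$, this follows from \eqref{eq:heat}, since $S_t-P_t$ is the convolution of $P_t$ with a member of a bounded family of Schwartz functions. For $t\ge1$, it holds because $k^2+\hat\eta(k)\ge c(1+k^2)$, so that every Schwartz seminorm of $\hat S_t$ decays exponentially.

For $\delta\le1$ we have $[h-h*\eta_\delta]\le C\min\{[h],\delta[h']\}$. Taking the geometric mean of these two bounds yields
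\begin{equation}\label{eq:Sdelta}
[\partial_x^i(S_t-S_t*\eta_\delta)]\le C\delta^{1/2}t^{-i/2-1/4}e^{-ct},\qquad i=0,1.
\end{equation}
By \eqref{eq:eps1} and Minkowski's inequality, any family of kernels $H_t$ satisfies
\begin{equation}\label{eq:conv}
\Bigl\|\int_1^tH_{t-s}*X(s)\,\dif s\Bigr\|_{p,\eps}\le\|X\|_{p,\eps}\int_0^\infty(1+r)^2[H_r]\,\dif r.
\end{equation}
Define
\[
D^0(t)=-\int_1^tS_{t-s}*\bigl(\mathcal E(s)\,\dif s+\dif M(s)\bigr).
\]
For $i=0,1$, the stochastic integral in $\partial_x^iD^0(t,x)$ is Gaussian. Its variance is at most
\[
C\int_1^t\Bigl(\int|S_{t-s}(x-y)|\,\|\partial_y^i\sigma(s,y,\cdot)\|_{L^2}\,\dif y\Bigr)^2\dif s\le C\eps(t,x)^2,
\]
by \eqref{eq:eps1}, \eqref{eq:sigma}, and \eqref{eq:S}. We bound the term containing $\mathcal E$ by \eqref{eq:conv}. Altogether,
\begin{equation}\label{eq:D0}
\|D^0\|_{p,\eps}+\|\partial_xD^0\|_{p,\eps}\le C_p.
\end{equation}
Let $\mathcal R_\delta$ be the Fourier multiplier with symbol $\hat q(k)^{-1}\hat\eta(\delta k)$, so that $q*\mathcal R_\delta h=\eta_\delta*h$. The operator $\mathcal R_1$ is always bounded on $L^2$. Under (N1) or (N2), so is every $\mathcal R_\delta$, and under (N1) its norm is at most $C\delta^{-m}$.

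\medskip\noindent\textbf{Step 2: the case (N3).}
Take $D=D^0$, $z=\partial_xD$, and
\[
g=-\mathcal R_1D-K'*\bigl(f(v+z)-f(v)\bigr).
\]
Since $\dif D=[A\partial_x^2D-\eta*D-\mathcal E]\dif t-\dif M$, equation \eqref{eq:goal} holds. By \eqref{eq:D0} and H\"older's inequality, $\|f(v+z)-f(v)\|_{2,\eps}\le C$. The bound on $g$ then follows from \eqref{eq:eps2}.

\medskip\noindent\textbf{Step 3: the correction in the cases (N1) and (N2).}
Under (N1), take a smooth partition of unity $(\chi_j)_{j\ge0}$ on $\R^n$ with $|\nabla\chi_j|\le C2^{-j}$. We choose $\chi_0$ supported in $\{|u|\le2\}$, and $\chi_j$ supported in $\{2^{j-1}\le|u|\le2^{j+1}\}$ for $j\ge1$. Put $f_j=\chi_jf$. Under (N2), put $f_0=f$ and $f_j=0$ for $j\ge1$. In both cases, $f=\sum_jf_j$ and $f_j$ is globally Lipschitz with constant at most $C2^{j\ell}$. Define
\[
\Delta_j[z]=K*\bigl(f_j(v+z)-f_j(v)\bigr),\qquad\delta_j=\delta\,4^{-j(\ell+1)},
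\]
where $\delta>0$ will be chosen shortly. We solve
\begin{equation}\label{eq:fixed}
z(t)=\partial_xD^0(t)+\sum_{j\ge0}\int_1^t\partial_x\bigl(S_{t-s}-S_{t-s}*\eta_{\delta_j}\bigr)*\Delta_j[z](s)\,\dif s.
\end{equation}
By \eqref{eq:Sdelta} and \eqref{eq:conv}, the right side is a Lipschitz function of $z$ in the norm $\|\cdot\|_{p,\eps}$, with constant at most
\[
C\sum_{j\ge0}2^{j\ell}\delta_j^{1/2}\le2C\delta^{1/2}.
\]
Here $C$ does not depend on $p$. We fix $\delta$ so that this constant is at most $1/2$. Since $\Delta_j[0]=0$, Picard iteration from $0$ converges in all of these norms to a progressively measurable solution of \eqref{eq:fixed}, and $\|z\|_{p,\eps}\le2\|\partial_xD^0\|_{p,\eps}\le C_p$.

Let $D$ be the right side of \eqref{eq:fixed} with both derivatives $\partial_x$ removed. Then $z=\partial_xD$. The case $i=0$ of \eqref{eq:Sdelta} gives $\|D\|_{2,\eps}\le C$, and
\[
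\dif D=\Bigl[A\partial_x^2D-\eta*D+\sum_j\bigl(\Delta_j[z]-\eta_{\delta_j}*\Delta_j[z]\bigr)-\mathcal E\Bigr]\dif t-\dif M.
\]
As $\sum_j\Delta_j[z]=B(v+z)-B(v)$, this is \eqref{eq:goal} with
\begin{equation}\label{eq:g}
g=-\mathcal R_1D-\sum_{j\ge0}\mathcal R_{\delta_j}\Delta_j[z],
\end{equation}
provided that the series converge.

\medskip\noindent\textbf{Step 4: the size of the shift.}
We have $\|\Delta_0[z]\|_{2,\eps}\le C$. Together with \eqref{eq:eps2}, this finishes the proof under (N2). Under (N1), for $j\ge1$,
\[
|f_j(v+z)-f_j(v)|\le C2^{j\ell}|z|\,\mathbf 1\{|v|+|z|\ge2^{j-1}\}.
\]
All moments of $v$ and $z$ are uniformly bounded. The Cauchy--Schwarz and Markov inequalities therefore show that $\|\Delta_j[z]\|_{2,\eps}\le C_N2^{-Nj}$ for every $N$. Taking $N>2m(\ell+1)$, we see that the series converge, and that
\[
\Bigl(\E\int_1^T\|g\|_{L^2}^2\dif t\Bigr)^{1/2}\le C\Bigl(1+\sum_{j\ge0}\delta_j^{-m}2^{-Nj}\Bigr)\Bigl(\iint\eps^2\Bigr)^{1/2}\le\frac{C|a|}{\sqrt{\log T}}.\qedhere
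\]
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:MW} and Corollary~\ref{cor:stat}}

\begin{proof}[Proof of Theorem~\ref{thm:MW}]
Each translate of $u$ is a tempered solution, driven by the translated noise, with the same moment bounds. By this observation and the triangle inequality, we may assume that $x=0$ and $0<|a|\le1$.

Let $w$ and $g$ be given by Proposition~\ref{prop:control}. By Corollary~\ref{cor:map}, $u(T)$ and $w(T)$ are the images under one Borel map of
\[
\bigl(u(1),\,W-W_1\bigr)\qquad\text{and}\qquad\Bigl(u(1),\,\widetilde W+\int_1^\cdot g\,\dif t\Bigr),
\]
respectively. The first pair has the same law as $(u(1),\widetilde W)$. Hence Lemma~\ref{lem:girsanov} gives
\[
|\E G(w(T))-\E G(u(T))|\le\frac{C|a|}{\sqrt{\log T}}.
\]
On $[-R,R]$ we have $w(T)=\tau_au(T)+z(T)$. Since $G$ is $1$-Lipschitz,
\[
|\E G(w(T))-\E G(\tau_au(T))|\le\E\|z(T)\|_{L^2([-R,R])}\le\frac{C|a|\sqrt R}{\sqrt T\log T}.
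\]
Adding the last two bounds proves \eqref{eq:MW}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:stat}]
For a stationary solution, the left side of \eqref{eq:MW} does not depend on $T$, and hence is zero. Bounded Lipschitz functions determine the law on $L^2([-R,R])$, so $\tau_au(s)$ and $u(s)$ have the same law for all $a$ and $s$. Both $(u,W)$ and $(\tau_au,\tau_aW)$ are solutions, and in each the noise after time $s$ is independent of the state at time $s$. By Corollary~\ref{cor:map}, they have the same law on every interval $[s,T]$.

By the ergodic theorem, the two limits in \eqref{eq:mean} exist and agree, almost surely and in every $L^p(\Omega)$. Finally, we test \eqref{eq:weak} against $L^{-1}\psi(\cdot/L)$. The right side tends to zero in $L^2(\Omega)$ as $L\to\infty$, so the limit does not depend on $t$.
\end{proof}

Since $\theta$ does not depend on $t$, it is $\mathcal F_s$-measurable for every $s$. It is also invariant under translations in space and time. Conditioning on $\theta$ therefore preserves the Wiener property of $W$ and the invariance of the law, and the conditional moments are almost surely finite. We record this for later use.

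\begin{lemma}\label{lem:condition}
Every tempered stationary solution is a mixture of tempered stationary solutions with deterministic mean.
\end{lemma}

\section{Stationary solutions of the regularized coupled KPZ equation}\label{sec:FQ}
Let $u$ be a tempered stationary solution of \eqref{eq:FQ} with deterministic mean $\theta$. In this section $A$ is the identity, so $P_t$ is the scalar heat kernel.

\subsection{Removing the mollifier}
Let $Z$ be the stationary solution of
\begin{equation}\label{eq:Z}
\dif Z=(\partial_x^2-1)Z\,\dif t+\sqrt2\,\dif W.
\end{equation}
At a fixed time, its components are independent centered Gaussian fields with covariance $\frac12e^{-|x-x'|}$. Put $N=q*\nabla F(u)$.

\begin{lemma}\label{lem:y}
There is an adapted field $y$, jointly stationary in space and time with $(u,W)$, such that $y$ and $\partial_xy$ have finite moments of all orders, $y$ has mean $\theta$, and
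\[
\partial_ty=\partial_xJ,\qquad J=\partial_xy+N+Z.
\]
Moreover, $u=q*\zeta$, where $\zeta=y+\partial_xZ$.
\end{lemma}
\begin{proof}
The field $\tilde y=u-q'*Z$ solves $\partial_t\tilde y=\partial_x^2\tilde y+q'*(N+Z)$. Let $r$ be the Schwartz function with $\hat r=\hat\eta/\hat q$, and define
\[
y(t)=r*\tilde y(t)+\int_0^\infty\partial_x(P_s-\eta*P_s)*(N+Z)(t-s)\,\dif s.
\]
Since $\hat\eta=1$ near $0$, the $L^1$ norms of $P_s-\eta*P_s$ and of its derivatives decay exponentially as $s\to\infty$. The field $N+Z$ is $\frac12$-H\"older in $x$ with values in $L^p(\Omega)$. The moment bounds thus follow as in Lemma~\ref{lem:reg}, and joint stationarity follows from Corollary~\ref{cor:stat}.

The two terms in $y$ solve the heat equation with forcing $\eta*\partial_x(N+Z)$ and $\partial_x(N+Z)-\eta*\partial_x(N+Z)$, respectively. This proves the equation for $y$. The convolution of the first term with $q$ is $\eta*\tilde y$. By Duhamel's formula from time $-\infty$, that of the second is $\tilde y-\eta*\tilde y$. Hence $q*y=\tilde y$, which means that $u=q*\zeta$. As $\int q=1$ and $q'*Z$ has mean zero, $y$ has mean $\theta$.
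\end{proof}

\subsection{An approximate solution on the circle}
Let $\T=\R/2L\mathbb Z$, identified with $[-L,L)$. For a function $H$ on $\T$, write
\[
\mathcal N(H)=q*\nabla F(\theta+q'*H).
\]
Let $Z^L$ be the stationary solution of \eqref{eq:Z} on $\T$, driven by the restriction of $W$. Its moments are bounded uniformly in $L\ge1$. Fix $\alpha\in(0,1/4)$. Comparing the heat kernels on $\R$ and on $\T$ shows that
\begin{equation}\label{eq:ZL}
\lim_{L\to\infty}\ \sup_{|x|\le(1-\alpha)L}\|Z^L(t,x)-Z(t,x)\|_p=0.
\end{equation}
Let $Y(t,\cdot)$ be the primitive of $y(t,\cdot)-\theta$ with $\int_0^1Y\,\dif x=0$. Then $\partial_tY=J-c(t)$, where $c(t)=\int_0^1J\,\dif x$. By the $L^p$ ergodic theorem,
\begin{equation}\label{eq:Y}
\sup_{|x|\le L}\|Y(t,x)\|_p=o(L).
\end{equation}
Let $\omega(x)=\omega_0(x/L)$, where $\omega_0\in C_c^\infty((-1,1);[0,1])$ equals $1$ on $[-1+\alpha,1-\alpha]$. We define a time-stationary field on $\T$ by
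\[
H=Z^L+\omega Y.
\]

\begin{lemma}\label{lem:circle}
We have
\begin{equation}\label{eq:H}
\dif H=\bigl[\partial_x^2H+\mathcal N(H)-c(t)+e\bigr]\dif t+\sqrt2\,\dif W\qquad\text{on }\T,
\end{equation}
where $\limsup_{L\to\infty}L^{-1}\E\|e(t)\|_{L^2(\T)}^2\le C\alpha$ and $C$ does not depend on $\alpha$.
\end{lemma}
\begin{proof}
The equations for $Z^L$ and $Y$ give \eqref{eq:H} with
\[
e=\omega(N+Z)-\mathcal N(H)-Z^L+(1-\omega)c-2\omega'(y-\theta)-\omega''Y.
\]
We also have
\begin{equation}\label{eq:gradH}
\theta+\partial_xH=\partial_xZ^L+\theta+\omega(y-\theta)+\omega'Y.
\end{equation}
On $\{|x|<(1-\alpha)L\}$, the right side of \eqref{eq:gradH} equals $\zeta+\partial_x(Z^L-Z)$. It follows from \eqref{eq:ZL} that $\|e(t,x)\|_2\to0$ uniformly on $\{|x|\le(1-2\alpha)L\}$. By \eqref{eq:Y}, the terms $\omega'Y$, $\omega'(y-\theta)$, and $\omega''Y$ tend to zero in every $L^p(\Omega)$, uniformly in $x$. For large $L$ we therefore have $\|e(t,x)\|_2\le C$ on the rest of the circle, which has length $4\alpha L$.
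\end{proof}

\subsection{Gaussian integration by parts}
Let $\Pi$ be the orthogonal projection of $L^2(\T;\R^n)$ onto the finite-dimensional space $V$ spanned by the Fourier modes with $0<|k|\le\kappa$. We give $V$ the $L^2$ inner product and define the vector field $\mathfrak a(X)=\Pi\mathcal N(X)$ on $V$. As in \cite{FQ,FH}, it satisfies
\begin{equation}\label{eq:divfree}
\la\mathfrak a(X),\partial_x^2X\ra=0,\qquad\operatorname{div}\mathfrak a=0.
\end{equation}
Indeed, with $U=\theta+q'*X$, the first expression equals $\int_\T\nabla F(U)\cdot\partial_xU\,\dif x=0$. The second equals $\sum_i\int_\T(q*h_i)\cdot\nabla^2F(U)(q*h_i')\,\dif x$, where $(h_i)$ is the real Fourier basis of $V$. In this sum, the sine and cosine terms cancel for each frequency and each component.

\begin{proposition}\label{prop:IBP}
For all $\phi,\psi\in C_c^\infty(\R;\R^n)$, the distribution $\zeta=\zeta(0)$ satisfies
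\begin{equation}\label{eq:IBP}
\E\bigl[\bigl(\mathrm i\la\psi',\phi\ra-\la\zeta,\psi'\ra\bigr)e^{\mathrm i\la\zeta,\phi\ra}\bigr]=0.
\end{equation}
\end{proposition}
\begin{proof}
The process $X=\Pi H$ is stationary and has moments of all orders. By \eqref{eq:H},
\[
\dif X=[\partial_x^2X+\mathfrak a(X)+e_\kappa]\,\dif t+\sqrt2\,\Pi\,\dif W,\qquad e_\kappa=\Pi\bigl(e+\mathcal N(H)-\mathcal N(X)\bigr).
\]
As $\kappa\to\infty$ with $L$ fixed, $q'*X\to q'*H$ uniformly on $\T$, and both are bounded by $\|q'\|_{L^2}\|H\|_{L^2}$. By dominated convergence,
\begin{equation}\label{eq:ekappa}
\limsup_{\kappa\to\infty}\E\|e_\kappa\|_{L^2}^2\le\E\|e\|_{L^2}^2.
\end{equation}

Let $\rho$ be the law of $X(0)$, and let $\bar e(X)=\E[e_\kappa\mid X]$ at time $0$. By It\^o's formula and stationarity, $\rho$ satisfies the hypothesis of Proposition~\ref{prop:BR} with $b=\partial_x^2X+\mathfrak a+\bar e$. Let $\mathcal G$ be the space of gradients in that proposition. The vector field $X\mapsto\partial_x^2X$ is the gradient of $-\frac12\|\partial_xX\|_{L^2}^2$. It belongs to $\mathcal G$, by a cutoff argument, because $\rho$ has all moments. Thus
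\[
\beta=\nabla\rho/\rho-\partial_x^2X
\]
belongs to $\mathcal G$, whereas $b-\nabla\rho/\rho=\mathfrak a+\bar e-\beta$ is orthogonal to $\mathcal G$. Integration by parts and \eqref{eq:divfree} give
\[
\E\la\mathfrak a,\beta\ra=-\E\operatorname{div}\mathfrak a-\E\la\mathfrak a,\partial_x^2X\ra=0.
\]
Consequently $\E\|\beta\|_{L^2}^2=\E\la\bar e,\beta\ra$, and so
\begin{equation}\label{eq:fisher}
\E\|\beta\|_{L^2}^2\le\E\|e_\kappa\|_{L^2}^2.
\end{equation}

Choose translates $(\phi_j,\psi_j)$, $1\le j\le j_L$, of the pair $(\phi,\psi)$ that are supported in disjoint subintervals of $[-L/2,L/2]$. We can take $j_L\ge cL$, with $c$ independent of $\alpha$. Let $G_j(X)=\exp(\mathrm i\la\theta+\partial_xX,\phi_j\ra)$. Integrating by parts against $\rho$ in the direction $\Pi\psi_j$ gives
\[
\E\bigl[\bigl(\mathrm i\la\Pi\psi_j',\phi_j\ra-\la\partial_xX,\psi_j'\ra\bigr)G_j\bigr]=-\E\bigl[G_j\la\beta,\psi_j\ra\bigr].
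\]
We average over $j$. Since the supports are disjoint and $|G_j|=1$, we have $\|\sum_jG_j\psi_j\|_{L^2}^2=j_L\|\psi\|_{L^2}^2$. Using \eqref{eq:ekappa} and \eqref{eq:fisher} and letting $\kappa\to\infty$, we obtain
\[
\biggl|\frac1{j_L}\sum_{j=1}^{j_L}\E\Bigl[\bigl(\mathrm i\la\psi_j',\phi_j\ra-\la\theta+\partial_xH,\psi_j'\ra\bigr)e^{\mathrm i\la\theta+\partial_xH,\phi_j\ra}\Bigr]\biggr|\le\|\psi\|_{L^2}\Bigl(\frac{\E\|e\|_{L^2}^2}{j_L}\Bigr)^{1/2}.
\]
Now let $L\to\infty$. By \eqref{eq:ZL} and \eqref{eq:gradH}, we may replace $\theta+\partial_xH$ by $\zeta$, with an error that vanishes uniformly in $j$. The law of $\zeta$ is translation-invariant, so each term then equals the left side of \eqref{eq:IBP}. By Lemma~\ref{lem:circle}, its modulus is at most $C\sqrt\alpha$. Since $\alpha$ is arbitrary, it is zero.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:FQ}}
We first identify the law of $u$ when the mean is deterministic. Let $h\in C_c^\infty(\R)$ have integral $1$, and put $h_R=R^{-1}h(\cdot/R)$. Given $\phi$, the function $\phi-h_R\int\phi$ is the derivative of some $\psi\in C_c^\infty$. We apply \eqref{eq:IBP} to this $\psi$, with $s\phi$ in place of $\phi$. As $R\to\infty$, we have $\int h_R\zeta\to\theta$ in $L^1(\Omega)$ by Lemma~\ref{lem:y}. The function $\Psi(s)=\E e^{\mathrm is\la\zeta,\phi\ra}$ therefore satisfies
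\[
\Psi'(s)=\Bigl(\mathrm i\,\theta\cdot\int\phi-s\|\phi\|_{L^2}^2\Bigr)\Psi(s).
\]
Hence $\zeta-\theta$ is a white noise $\xi$, and $u(0)=q*\zeta=\theta+q*\xi$. For a general tempered stationary solution, we apply this conditionally on $\theta$ by Lemma~\ref{lem:condition}. The moments of $\theta$ are finite by \eqref{eq:tempered} and \eqref{eq:mean}.

For the converse, we use finite-dimensional approximation, in the spirit of \cite{FQ}. Take $\kappa=L$ and $\theta$ independent of $W$. Given $\theta$, consider the equation
\[
\dif X=[\partial_x^2X+\mathfrak a(X)]\,\dif t+\sqrt2\,\Pi\,\dif W\qquad\text{in }V.
\]
By \eqref{eq:divfree}, the drift of $\|\partial_xX\|_{L^2}^2$ is bounded above, so there is no explosion. Also by \eqref{eq:divfree}, the Gaussian measure with density proportional to $\exp(-\frac12\|\partial_xX\|_{L^2}^2)$ is invariant. Let $X$ be the corresponding stationary process, and let $U^L$ be the periodic extension of $\theta+q'*X$.

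All moments of $U^L$ and $\partial_xU^L$ are bounded uniformly in $L$, and $U^L(0)$ converges in law to $\theta+q*\xi$. For a fixed test function $\psi$ and large $L$, the field $U^L$ satisfies the weak form of \eqref{eq:FQ} on $\T$, with $\psi'$ replaced by $\Pi\psi'$ in the flux and noise terms. The difference $\Pi\psi'-\psi'$ tends to zero uniformly, faster than any power of $L$. In particular, $\|\la U^L(t)-U^L(s),\psi\ra\|_p\le C|t-s|^{1/2}$ for $|t-s|\le1$. It follows that the processes $\la U^L,\psi\ra$ are tight in $C(\R)$. Together with the bound on $\partial_xU^L$, this gives tightness of $U^L$ in $L^2_{\mathrm{loc}}(\R^2)$.

Take a subsequential limit jointly with $W$. The nonlinear term passes to the limit by uniform integrability. Stationarity, the moment bounds, and the independence of future increments of $W$ from the past are all preserved. The limit is therefore a tempered stationary solution with the required one-time law.\qed

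\section{Scalar conservation laws}\label{sec:scalar}

\begin{proof}[Proof of Theorem~\ref{thm:scalar}]
In view of Lemma~\ref{lem:condition}, it suffices to prove uniqueness. Let $u_1$ and $u_2$ be tempered stationary solutions with the same deterministic mean. We couple them so that they are driven by the same noise and are conditionally independent given that noise. By Corollary~\ref{cor:stat}, the law of the pair is invariant under translations in space and time. The difference $z=u_1-u_2$ solves
\[
\partial_tz=\partial_xQ,\qquad Q=A\partial_xz+f(u_1)-f(u_2).
\]
By Lemma~\ref{lem:reg}, $z$, $\partial_xz$, and $Q$ have finite moments of all orders.

For $\delta>0$, let $\Theta$ be a $C^2$ function with $\mathbf 1_{[-\delta,\delta]}\le\Theta''\le\mathbf 1_{[-2\delta,2\delta]}$. Locally $z\in L^2_tH^1_x$ and $\partial_tz\in L^2_tH^{-1}_x$, so the chain rule gives
\[
\partial_t\Theta(z)=\partial_x\bigl(\Theta'(z)Q\bigr)-\Theta''(z)\,Q\,\partial_xz.
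\]
We integrate against a test function and take expectations. By space-time stationarity the two derivatives contribute nothing, and hence $\E[\Theta''(z)Q\,\partial_xz]=0$. Write $|f(u_1)-f(u_2)|\le\Lambda|z|$, where $\Lambda$ has finite moments. By the Cauchy--Schwarz inequality and dominated convergence,
\[
A^2\,\E[\Theta''(z)|\partial_xz|^2]\le\E[\Theta''(z)\Lambda^2z^2]\le4\delta^2\,\E\bigl[\Lambda^2\mathbf 1\{0<|z|\le2\delta\}\bigr]=o(\delta^2).
\]
For every $R$, it follows that
\[
\lim_{\delta\downarrow0}\ \E\Bigl[\frac1\delta\int_{-R}^R\mathbf 1\{|z(0,x)|\le\delta\}\,|\partial_xz(0,x)|\,\dif x\Bigr]=0.
\]
If $z(0,\cdot)$ takes both signs on $[-R,R]$, then the quantity inside the expectation is at least $2$ for all small $\delta$. By Fatou's lemma, this event has probability zero. Thus $z(0,\cdot)$ almost surely does not change sign. Its spatial mean is zero, and so the spatial mean of $|z(0,\cdot)|$ is zero as well. By the ergodic theorem, $\E|z(0,0)|=0$, and therefore $u_1=u_2$.
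\end{proof}

\appendix
\section{Inputs from stochastic analysis}\label{app}

\begin{lemma}\label{lem:girsanov}
Let $W$ be an $(\mathcal F_t)$-cylindrical Wiener process on $[s,T]$ with $W_s=0$. Let $X$ be $\mathcal F_s$-measurable, and let $g$ be progressively measurable. The total variation distance between the laws of $(X,W)$ and $(X,W+\int_s^\cdot g\,\dif t)$ is at most $\frac12(\E\int_s^T\|g\|_{L^2}^2\dif t)^{1/2}$.
\end{lemma}
\begin{proof}
Suppose first that $\int_s^T\|g\|_{L^2}^2\dif t$ is bounded. Girsanov's theorem gives a measure $\mathbb Q$, equal to $\mathbb P$ on $\mathcal F_s$, under which the shifted process is a cylindrical Wiener process. The relative entropy of $\mathbb P$ with respect to $\mathbb Q$ is $\frac12\E\int_s^T\|g\|_{L^2}^2\dif t$, so Pinsker's inequality gives the claim. In general, set $g$ to zero once $\int\|g\|_{L^2}^2\dif t$ reaches a level $N$, and let $N\to\infty$.
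\end{proof}

\begin{proposition}[{\cite{BR}; see also \cite[Section~3.1]{BKRS}}]\label{prop:BR}
Let $\rho$ be a probability measure on $\R^d$, and let $b\in L^2(\rho;\R^d)$ satisfy
\[
\int(\Delta h+b\cdot\nabla h)\,\dif\rho=0\qquad\text{for all }h\in C_c^\infty(\R^d).
\]
Then $\rho$ has a density in $W^{1,1}(\R^d)$, also denoted by $\rho$, and $\nabla\rho/\rho\in L^2(\rho;\R^d)$. Moreover, $\nabla\rho/\rho$ is the orthogonal projection of $b$ onto the closure $\mathcal G$ of $\{\nabla h:h\in C_c^\infty(\R^d)\}$ in $L^2(\rho;\R^d)$.
\end{proposition}

\end{document}
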